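\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,esint}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Rob}{\mathrm{Rob}}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[The optimal Payne-Weinberger inequality for Dirac operators]{The optimal Payne-Weinberger inequality\\for quantum dot Dirac operators}
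\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the supremum of the first positive eigenvalue of quantum dot Dirac operators among all bounded planar $C^2$ domains of given area and perimeter, for every mass and every boundary parameter. It follows that the Payne-Weinberger type inequality of Duran, Mas, and Sanz-Perela holds without any topological assumption, and we find its optimal constant. For simply connected domains we lower their constant for all parameters, obtain the optimal one when the mass is large, and answer one of their questions in the negative. The proofs combine interior parallels with a homogenization argument for the $\overline\partial$-Robin Laplacian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A simply connected membrane of given area cannot have a high fundamental frequency unless its boundary is long. Payne and Weinberger \cite{PW} quantified this in terms of the isoperimetric deficit
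\[
\delta_\Omega:=\frac{|\partial\Omega|}{\sqrt{4\pi|\Omega|}}-1.
\]
They showed that the first Dirichlet eigenvalue $\Lambda_\Omega$ of a smooth, bounded, simply connected domain $\Omega\subset\R^2$ obeys
\begin{equation}\label{Eq:PW}
|\Omega|\Lambda_\Omega-\pi\Lambda_\disk\leq C_{\mathrm{PW}}\,\delta_\Omega(\delta_\Omega+2),
\qquad C_{\mathrm{PW}}:=\pi j_{0,1}^2\big(J_1(j_{0,1})^{-2}-1\big).
\end{equation}
We write $\disk$ for the unit disk, $J_n$ and $Y_n$ for the Bessel functions of the first and second kind, and $j_{0,1}$ for the first positive zero of $J_0$.

A bound of this kind, or \emph{PW-type inequality}, draws a curve above the Blaschke-Santal\'o diagram, which is the set of pairs (perimeter, eigenvalue) realized by the domains of fixed area in a given class. The best PW-type inequality is therefore the one given by the upper boundary of the diagram. In this paper we determine that boundary for quantum dot Dirac operators, in the class of all bounded $C^2$ domains.

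\subsection{The setting and main result}

Let $\Omega\subset\R^2\equiv\C$ be a bounded $C^2$ domain with outward unit normal $\nu=\nu_1+i\nu_2$, and let $\partial_z=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. Fix $m\geq0$ and $\theta\in(-\frac\pi2,\frac\pi2)$, and set
\[
\kappa:=\frac\pi2-\theta\in(0,\pi),\qquad \vartheta:=\frac{1-\sin\theta}{\cos\theta}=\tan\frac\kappa2 .
\]
The quantum dot Dirac operator is
\[
\D_{\theta,m}:=\begin{pmatrix}m&-2i\partial_z\\-2i\db&-m\end{pmatrix},\qquad
\mathrm{Dom}(\D_{\theta,m}):=\big\{(u_1,u_2)^\top\in H^1(\Omega;\C^2):\,u_2=i\vartheta\nu u_1\text{ on }\partial\Omega\big\}.
\]
It is self-adjoint with discrete spectrum, and its smallest nonnegative eigenvalue $\lambda_\Omega=\lambda_\Omega(\theta,m)$ is larger than $m$; see \cite{BFSV,DMS1}. The value $\theta=0$ gives the infinite mass boundary condition.

Our starting point is the theorem of Duran, Mas, and Sanz-Perela \cite[Theorem~1.1]{DMS}, which provides a constant $C=C(\theta,m)$ such that
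\begin{equation}\label{Eq:DMS}
\sqrt{|\Omega|}\,\lambda_\Omega\Big(\theta,\frac m{\sqrt{|\Omega|}}\Big)-\sqrt\pi\,\lambda_\disk\Big(\theta,\frac m{\sqrt\pi}\Big)\leq C\,\delta_\Omega
\end{equation}
whenever $\Omega$ is \emph{simply connected}. Since $\lambda_{t\Omega}(\theta,m)=t^{-1}\lambda_\Omega(\theta,tm)$, nothing is lost by fixing the area. We call $\Omega$ \emph{admissible} if it is a bounded $C^2$ domain with $|\Omega|=\pi$, and we study
\begin{equation}\label{Eq:linear}
\lambda_\Omega(\theta,m)-\lambda_\disk(\theta,m)\leq c\,\delta_\Omega
\end{equation}
on admissible domains. A constant $c=c_{\theta,m}$ in \eqref{Eq:linear} corresponds to $C=\sqrt\pi\,c_{\theta,m/\sqrt\pi}$ in \eqref{Eq:DMS}. We express all constants through
\begin{equation}\label{Eq:notation}
k_\disk:=\sqrt{\lambda_\disk^2-m^2},\quad S:=J_0^2(k_\disk)+J_1^2(k_\disk),\quad
\omega:=\frac{\vartheta J_0^2(k_\disk)}S,\quad F:=k_\disk^2\Big(\frac1S-1\Big).
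\end{equation}
In this notation, the constant obtained in \cite[Remark~1.2]{DMS} is
\[
c^{\mathrm{DMS}}_{\theta,m}:=\max\Big\{c_0,\ \frac{c_0^2+j_{0,1}/2}{\lambda_\disk-\omega}\Big\},\qquad\text{where } c_0:=\sqrt{C_{\mathrm{PW}}/\pi}\approx3.959.
\]
For $\theta=m=0$ it gives $C\approx32.004$, and \cite[Remark~1.3]{DMS} asks for the optimal constant.

The other upper bounds we know of use more information on $\Omega$, such as the inradius \cite[Theorem~3]{ABLO} or the Dirichlet eigenvalue \cite[Section~2.2]{DuranBounds}; see also \cite{LO}. Concerning the lower boundary of the diagram, a proof of the Faber-Krahn inequality for $\theta=0$ and smooth simply connected domains is given in the recent preprint \cite{AQ}.

To describe the upper boundary, we associate with each $\lambda>m$ the numbers
\begin{equation}\label{Eq:ak}
a:=\vartheta(\lambda+m)\qquad\text{and}\qquad k:=\sqrt{\lambda^2-m^2}.
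\end{equation}
For $\lambda>\lambda_\disk$, let $r_0(\lambda)$ be the largest solution $r_0\in(0,1)$ of
\begin{equation}\label{Eq:r0}
\big(aJ_0(k)-kJ_1(k)\big)\,Y_1(kr_0)=\big(aY_0(k)-kY_1(k)\big)\,J_1(kr_0),
\end{equation}
which will be shown to exist, and put $r_0(\lambda_\disk):=0$. Thus $k^2$ is the first eigenvalue of the annulus $\{r_0<|x|<1\}$ with a Neumann condition on the inner circle and a Robin condition of parameter $a$ on the outer one. Finally, define
\[
\Phi(\lambda):=\frac{\lambda-m}{2\vartheta}\,r_0(\lambda)^2\qquad\text{for }\lambda\geq\lambda_\disk.
\]

\begin{theorem}\label{Thm:main}
Let $m\geq0$ and $\theta\in(-\frac\pi2,\frac\pi2)$. The function $\Phi$ is an increasing convex $C^1$ bijection from $[\lambda_\disk,+\infty)$ onto $[0,+\infty)$. Its inverse $\LL_{\theta,m}$ satisfies
\begin{equation}\label{Eq:main}
\lambda_\Omega(\theta,m)\leq\LL_{\theta,m}(\delta_\Omega)
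\end{equation}
for every admissible domain $\Omega$, with equality if and only if $\Omega$ is a disk. Moreover,
\begin{equation}\label{Eq:sup}
\sup\big\{\lambda_\Omega(\theta,m):\ \Omega\text{ admissible},\ \delta_\Omega=\delta\big\}=\LL_{\theta,m}(\delta)\qquad\text{for every }\delta\geq0.
\end{equation}
\end{theorem}

Being concave, $\LL_{\theta,m}$ lies below its tangent at $\delta=0$. This gives the best linear bound.

\begin{corollary}\label{Cor:linear}
Inequality \eqref{Eq:linear} holds for all admissible domains, simply connected or not, if and only if
\[
c\geq c^*_{\theta,m}:=\frac{\vartheta(\lambda_\disk+m)}{S(\lambda_\disk-\omega)}.
\]
In particular, for $\theta=m=0$ the optimal constant in \eqref{Eq:DMS} among all bounded $C^2$ domains is
\[
C=\frac{\sqrt\pi\,\lambda_\disk}{(2\lambda_\disk-1)J_0^2(\lambda_\disk)}\approx4.53.
\]
\end{corollary}

\begin{remark}
The supremum in \eqref{Eq:sup} is approached by drilling many tiny round holes in the central part $\{|x|<r_0\}$ of the unit disk. Note also that the convexity of $\Phi$ and the bound $\Phi(\lambda)\leq(\lambda-m)/(2\vartheta)$ give $c^*_{\theta,m}\geq2\vartheta$. Hence, once holes are allowed, the constant necessarily blows up in the Dirichlet limit $\theta\downarrow-\frac\pi2$.
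\end{remark}

We now outline the proof and indicate where its ingredients come from. As in \cite{DMS}, we go from the Robin Laplacian to the $\overline\partial$-Robin Laplacian of \cite{DuranRobin}, and from there to $\D_{\theta,m}$ by a result of \cite{DuranBounds}. For the upper bound we use interior parallels issued from the outer boundary only, as in \cite{PW,FK}. Our trial function reaches its maximum on a plateau whose size is tuned to the deficit. Such plateaus are familiar from the maximization of the first eigenvalue of $-\Delta+V$ under a constraint on $\int V$; see \cite{Harrell,Egnell}. With this choice, we show that extra length raises the Rayleigh quotient less on the outer boundary than on holes placed in the plateau.

For \eqref{Eq:sup} we need lower bounds on perforated disks. For the Robin Laplacian it is classical that tiny holes produce a potential in the limit \cite{Kaizu}; see \cite{KL} for the homogenization of Dirac operators with a position-dependent mass. The $\overline\partial$-Robin form does not control the gradient, and a function may have a pole inside each hole. As a result the kinetic term is weakened in the perforated region, and we have to prove that no lower eigenvalue is created in this way.

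Sections~\ref{Sec:Robin} and~\ref{Sec:dbar} treat the Robin and the $\overline\partial$-Robin Laplacian, respectively. Theorem~\ref{Thm:main} and Corollary~\ref{Cor:linear} are proved in Section~\ref{Sec:main}. Section~\ref{Sec:sc} contains the proofs of the two results stated next.

\subsection{Simply connected domains}

In \cite[Section~1.2]{DMS} it is left open whether
\begin{equation}\label{Eq:question}
\lambda_\Omega(0,0)\leq\lambda_\disk(0,0)\,\frac{|\partial\Omega|}{2|\Omega|}
\end{equation}
holds for all smooth simply connected domains. We show that $\lambda_\disk(0,0)\approx1.435$ must be replaced by the larger number $\pi/2$.

\begin{theorem}\label{Thm:Polya}
Let $\theta\in(-\frac\pi2,\frac\pi2)$. Every bounded simply connected $C^2$ domain satisfies
\[
\lambda_\Omega(\theta,0)<\Big(\frac\pi2-\theta\Big)\frac{|\partial\Omega|}{2|\Omega|},
\]
and the factor $\frac\pi2-\theta$ cannot be lowered, even among convex $C^\infty$ domains. In particular, \eqref{Eq:question} is false.
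\end{theorem}

Let $c^{\mathrm{sc}}_{\theta,m}$ be the smallest $c$ such that \eqref{Eq:linear} holds for all simply connected admissible domains.

\begin{theorem}\label{Thm:sc}
Let $m\geq0$ and $\theta\in(-\frac\pi2,\frac\pi2)$, and set
\[
K_1:=\frac{F+\omega(\lambda_\disk+m)}{\lambda_\disk-\omega},\qquad K_2:=\omega+\sqrt{\omega^2+F}.
\]
\begin{enumerate}[label=$(\roman*)$]
\item We have $\frac\pi2-\theta\leq c^{\mathrm{sc}}_{\theta,m}\leq\max\{K_1,K_2\}<c^{\mathrm{DMS}}_{\theta,m}$.
\item If $m(\frac\pi2-\theta)\geq24$, then $c^{\mathrm{sc}}_{\theta,m}=\frac\pi2-\theta$.
\item For $m=0$ we have $c^{\mathrm{sc}}_{\theta,0}>\frac\pi2-\theta$. Moreover, $2.80<\sqrt\pi\,c^{\mathrm{sc}}_{0,0}<3.96$.
\end{enumerate}
\end{theorem}

The upper bound in $(i)$ uses the same trial function as \cite{DMS}; the gain comes from keeping the dependence on the boundary parameter. We do not determine $c^{\mathrm{sc}}_{\theta,m}$ for small masses.

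\subsection{Summary of estimates in a table}

For $\theta=m=0$, the information on the optimal constant $C$ in \eqref{Eq:DMS} is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Class of domains & In \cite{DMS} & In this paper\\ \hline
All & not covered & $C=\sqrt\pi\,c^*_{0,0}\approx4.53$\\
Simply connected & $C\leq32.004$, and $C\geq1.863$ announced & $2.80<C<3.96$
\end{tabular}
\end{center}

\noindent
Thus the slope $1.965$ suggested by the numerical data in \cite[Remark~1.3]{DMS} is not valid for all simply connected domains. Also, since $c^*_{0,0}<2\lambda_\disk(0,0)$, Corollary~\ref{Cor:linear} improves, for every positive deficit, the bound $\lambda_\Omega-\lambda_\disk\leq\lambda_\disk\big(\delta_\Omega+\sqrt{\delta_\Omega(\delta_\Omega+2)}\big)$ deduced in \cite[Section~1.2]{DMS} from \cite{ABLO}.

\section{A PW-type inequality for the Robin Laplacian on arbitrary domains}\label{Sec:Robin}

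For $a>0$, the first Robin eigenvalue of $\Omega$ is
\[
\mu^\Rob_\Omega(a)=\min_{u\in H^1(\Omega;\R)\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2+a\int_{\partial\Omega}u^2}{\int_\Omega u^2}.
\]
Our bound is stated in terms of the radial profile in the next lemma, which is proved at the end of the section.

\begin{lemma}\label{Lem:profile}
Let $a,k>0$ with $k^2\geq\mu^\Rob_\disk(a)$. There exist $r_0\in[0,1)$ and a positive function $v\in C^1([0,1])$ such that
\[
v=1\ \text{ in }[0,r_0],\qquad (rv')'+k^2rv=0\ \text{ and }\ v'<0\ \text{ in }(r_0,1],\qquad v'(1)=-av(1).
\]
If $k^2=\mu^\Rob_\disk(a)$, then $r_0=0$ and $v(r)=J_0(kr)$. Otherwise, $r_0$ is the largest solution of \eqref{Eq:r0} in $(0,1)$. Moreover, with $I:=2\int_0^1(v')^2\,\frac{dr}r$, the following hold:
\begin{enumerate}[label=$(\roman*)$]
\item $\displaystyle I=k^2-(a^2+k^2)v(1)^2=\int_0^1\big((v')^2+k^2(1-v^2)\big)\,dr=2k^2\int_0^1(1-v^2)\,r\,dr$.
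\item $I<a\big(1-v(1)^2\big)$ and $I\leq a^2$. Also, $|v'|\leq av$ in $[0,1]$.
\item For every $f\in H^1((r_0,1);\C)$,
\[
\int_{r_0}^1\big(|f'|^2-k^2|f|^2\big)\,r\,dr+a|f(1)|^2=\int_{r_0}^1v^2\,\big|(f/v)'\big|^2\,r\,dr.
\]
\end{enumerate}
\end{lemma}

We set $\delta_*(a,k):=k^2r_0^2/(2a)$. Taking $f=v$ in $(iii)$ gives
\begin{equation}\label{Eq:energy}
\int_0^1\big((v')^2-k^2v^2\big)\,r\,dr+av(1)^2=-\frac{k^2r_0^2}2=-a\,\delta_*(a,k).
\end{equation}

\begin{theorem}\label{Thm:Robin}
Let $a,k>0$ with $k^2>\mu^\Rob_\disk(a)$. If $\Omega$ is admissible, is not a disk, and satisfies $\delta_\Omega\leq\delta_*(a,k)$, then $\mu^\Rob_\Omega(a)<k^2$.
\end{theorem}

The geometric input is the following form of the method of interior parallels.

\begin{proposition}\label{Prop:parallels}
Let $\Omega$ be admissible, and let $2\pi X$ be the length of the outer component of $\partial\Omega$. Let $a,k>0$, let $f:[0,+\infty)\to[0,1]$ be of class $C^1$, and put $e:=(f')^2+k^2(1-f^2)$. If
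\begin{equation}\label{Eq:criterion}
\int_0^Xe(s)(X-s)\,ds-\frac{k^2}2+aXf(0)^2+a(1+\delta_\Omega-X)<0,
\end{equation}
then $\mu^\Rob_\Omega(a)<k^2$.
\end{proposition}

Granting the lemma and the proposition, the theorem follows from one computation.

\begin{proof}[Proof of Theorem~\ref{Thm:Robin}]
The outer component of $\partial\Omega$ either encloses an area larger than $\pi$, or encloses area $\pi$ and is not a circle. In both cases $X>1$ by the isoperimetric inequality. Take $f(s):=v(1-s)$ for $s\leq1$ and $f(s):=1$ for $s\geq1$. By Lemma~\ref{Lem:profile}~$(i)$ and \eqref{Eq:energy},
\begin{align*}
\int_0^Xe(s)(X-s)\,ds&=\int_0^1\big((v')^2+k^2(1-v^2)\big)(r+X-1)\,dr\\
&=\frac{k^2}2-a\delta_*(a,k)-av(1)^2+(X-1)I.
\end{align*}
Hence the left-hand side of \eqref{Eq:criterion} equals
\[
a\big(\delta_\Omega-\delta_*(a,k)\big)-(X-1)\Big(a\big(1-v(1)^2\big)-I\Big),
\]
which is negative by Lemma~\ref{Lem:profile}~$(ii)$.
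\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:profile}]
Let $k_0:=\mu^\Rob_\disk(a)^{1/2}<j_{0,1}$. The first Robin eigenfunction of $\disk$ is $w_0(r)=J_0(k_0r)$, and it serves as $v$ when $k=k_0$.

Assume that $k>k_0$, and let $w$ solve $(rw')'+k^2rw=0$ in $(0,1]$ with $w(1)=1$ and $w'(1)=-a$. It is a nonzero multiple of
\[
\big(aY_0(k)-kY_1(k)\big)J_0(kr)-\big(aJ_0(k)-kJ_1(k)\big)Y_0(kr),
\]
so the zeros of $w'$ are the solutions of \eqref{Eq:r0}. Suppose that there is none in $(0,1)$. Then $w'<0$ and $w\geq1$ in $(0,1]$. The function $W:=r(w'w_0-ww_0')$ satisfies $W(1)=0$ and $W'=-(k^2-k_0^2)rww_0<0$, so it has a positive limit as $r\downarrow0$. This contradicts $W\leq-rww_0'=O(r^2|\log r|)$. Therefore $w'$ has a largest zero $r_0\in(0,1)$, and we take $v:=w/w(r_0)$ in $[r_0,1]$, extended by $1$.

To prove $(i)$, let $P:=k^2(1-v^2)-(v')^2$. Then $P(0)=0$ and, for $r\neq r_0$,
\[
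P'=\frac{2(v')^2}r,\qquad (rP)'=(v')^2+k^2(1-v^2),\qquad (r^2P)'=2k^2r(1-v^2).
\]
So the four quantities in $(i)$ are all equal to $P(1)$.

For $(ii)$, let $q:=-v'/(rv)$ in $(r_0,1]$. The differential equation gives
\[
r^3v^2q'=Z:=r^2\big((v')^2+k^2v^2\big)+2rvv'\qquad\text{and}\qquad Z'=2r(v')^2>0.
\]
As $Z(r_0)=k^2r_0^2\geq0$, the function $q$ is strictly increasing. Since $q(1)=a$, we obtain $0<-v'<arv$ in $(r_0,1)$. Consequently $|v'|\leq av$, and
\[
I<-2a\int_0^1vv'\,dr=a\big(1-v(1)^2\big),\qquad I\leq2a^2\int_0^1r\,dr=a^2.
\]

For $(iii)$, write $f=vg$, so that $|f'|^2=v^2|g'|^2+v'(v|g|^2)'$. Multiply by $r$ and integrate the last term by parts, using $v'(r_0)=0$ and $v'(1)=-av(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:parallels}]
Let $\Gamma$ be the outer component of $\partial\Omega$, let $\Omega^*\supset\Omega$ be the simply connected domain that it bounds, and let $R\leq X$ be the inradius of $\Omega^*$. Set $\dd:=\operatorname{dist}(\cdot,\Gamma)$. By the inequality of Sz.-Nagy \cite{Nagy}, the length of $\{x\in\Omega^*:\dd(x)=s\}$ is at most $2\pi(X-s)$ for almost every $s\in(0,R)$.

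Take $u:=f(\dd)$. Since $|\nabla\dd|=1$ almost everywhere and $e\geq0$, the coarea formula yields
\[
\int_\Omega\big(|\nabla u|^2-k^2u^2\big)=\int_\Omega e(\dd)-\pi k^2\leq\int_{\Omega^*}e(\dd)-\pi k^2\leq2\pi\int_0^Xe(s)(X-s)\,ds-\pi k^2.
\]
On $\Gamma$ we have $u=f(0)$. The rest of $\partial\Omega$ has length $2\pi(1+\delta_\Omega-X)$, and $u^2\leq1$ there. Thus \eqref{Eq:criterion} implies $\int_\Omega|\nabla u|^2+a\int_{\partial\Omega}u^2<k^2\int_\Omega u^2$.
\end{proof}

\section{The optimal PW-type inequality for the \texorpdfstring{$\overline\partial$}{d-bar}-Robin Laplacian}\label{Sec:dbar}

The $\overline\partial$-Robin Laplacian is $-\Delta$ with the boundary condition $2\bar\nu\db u+au=0$, where $a>0$. By \cite[Theorems~1.1 and~1.2]{DuranRobin}, on a bounded $C^2$ domain its first eigenvalue is
\begin{equation}\label{Eq:mu}
\mu_\Omega(a)=\min_{u\in H^1(\Omega;\C)\setminus\{0\}}\frac{4\int_\Omega|\db u|^2+a\int_{\partial\Omega}|u|^2}{\int_\Omega|u|^2}.
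\end{equation}
(There the minimum is taken over a larger space, but the minimizers belong to $H^1$.) Testing with real functions gives $\mu_\Omega(a)\leq\mu^\Rob_\Omega(a)$, and $\mu_\disk(a)=\mu^\Rob_\disk(a)$ by \cite[Corollary~A.3]{DuranRobin}. The next result says that Theorem~\ref{Thm:Robin} is optimal for both operators.

\begin{theorem}\label{Thm:dbar}
Let $a,k>0$ with $k^2>\mu_\disk(a)$. Then
\[
\sup_\Omega\mu_\Omega(a)=\sup_\Omega\mu^\Rob_\Omega(a)=k^2,
\]
where the suprema are taken over the admissible domains with $\delta_\Omega=\delta_*(a,k)$.
\end{theorem}

In the rest of the section $a$ and $k$ are as in the theorem, $r_0>0$ and $v$ are given by Lemma~\ref{Lem:profile}, and
\[
B:=\{|x|<r_0\},\qquad \sigma:=\frac{k^2}a,\qquad \gamma:=\frac a{a+\sigma}=\frac{a^2}{a^2+k^2}.
\]
The limit problem for the perforated disks is handled by the following lemma, whose proof we postpone.

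\begin{lemma}\label{Lem:limit}
Let $U,H\in L^2(\disk;\C)$ and $b\in L^2(\partial\disk;\C)$ satisfy
\begin{equation}\label{Eq:weak}
\int_\disk\big(2U\db\phi+H\phi\big)=\int_{\partial\disk}\nu\,b\,\phi\qquad\text{for all }\phi\in C^1(\overline\disk;\C).
\end{equation}
Then
\[
\gamma\int_B|H|^2+\int_{\disk\setminus B}|H|^2+a\int_{\partial\disk}|b|^2\geq k^2\int_{\disk\setminus B}|U|^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm:dbar}]
Write $\delta:=\delta_*(a,k)>0$. By Theorem~\ref{Thm:Robin} and $\mu_\Omega\leq\mu^\Rob_\Omega$, it is enough to prove that $\sup_\Omega\mu_\Omega(a)\geq k^2$.

\smallskip
\emph{Step 1: the domains.} For small $\eps>0$, let $Q_1,\dots,Q_N$ be the open squares $z_j+(-\frac\eps2,\frac\eps2)^2$, with $z_j\in\eps\Z^2$, that are contained in $B$. Then $N\eps^2\to\pi r_0^2$ as $\eps\to0$. By the intermediate value theorem there is $\eta\in(0,\delta/N)$ such that
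\[
1+N\eta=(1+\delta)\sqrt{1-N\eta^2}.
\]
We have $N\eta^2\to0$ and $N\eta\to\delta$, and hence
\[
\sigma_\eps:=\frac{2\pi\eta}{\eps^2}\longrightarrow\frac{2\delta}{r_0^2}=\sigma.
\]
In particular $\eta<\eps/4$ for small $\eps$. Let $\Omega_\eps$ be $\disk$ with the closed disks of radius $\eta$ centered at the points $z_j$ removed. It is a smooth domain with area $\pi(1-N\eta^2)$ and perimeter $2\pi(1+N\eta)$, so its deficit is $\delta$. For $t:=(1-N\eta^2)^{-1/2}\geq1$ the domain $t\Omega_\eps$ is admissible, and by \eqref{Eq:mu}
\[
\mu_{t\Omega_\eps}(a)=t^{-2}\mu_{\Omega_\eps}(ta)\geq t^{-2}\mu_{\Omega_\eps}(a).
\]
Since $t\to1$, we only have to show that $\mu_0:=\liminf_{\eps\to0}\mu_{\Omega_\eps}(a)\geq k^2$. Testing \eqref{Eq:mu} with a constant shows that $\mu_{\Omega_\eps}(a)$ is bounded. From now on $\eps\to0$ along a sequence for which $\mu_{\Omega_\eps}(a)\to\mu_0$, and we pass to subsequences when needed.

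\smallskip
\emph{Step 2: estimates near the holes.} Set
\[
\Sigma_j:=\{|x-z_j|=\eta\},\quad \Sigma:=\bigcup_j\Sigma_j,\quad A_j:=\Big\{\eta<|x-z_j|<\frac\eps2\Big\},\quad \ell:=\log\frac\eps{2\eta}.
\]
Note that $|A_j|\geq\eps^2/2$ and $\eps^2\ell\to0$. For a function $g$ of one variable, the Cauchy-Schwarz inequality gives
\begin{equation}\label{Eq:log}
|g(r)-g(\eta)|^2\leq\ell\int_\eta^{\eps/2}|g'(s)|^2\,s\,ds\qquad\text{for }\eta\leq r\leq\eps/2.
\end{equation}
Let $\phi\in H^1(\disk;\C)$. Applying \eqref{Eq:log} along the rays from $z_j$ and averaging over $A_j$, we find $\fint_{\Sigma_j}|\phi|^2\leq2\fint_{A_j}|\phi|^2+\frac\ell\pi\int_{A_j}|\nabla\phi|^2$. Multiplying by $2\pi\eta=\sigma_\eps\eps^2$ and summing over $j$,
\begin{equation}\label{Eq:trace}
\int_\Sigma|\phi|^2\leq4\sigma_\eps\int_\disk|\phi|^2+\frac{\sigma_\eps\eps^2\ell}\pi\int_\disk|\nabla\phi|^2.
\end{equation}

Next, in polar coordinates $(r,\varphi)$ around $z_j$ we have $2\db=e^{i\varphi}(\partial_r+\frac ir\partial_\varphi)$. So if $g(r)$ is the mean of $u\in H^1(A_j;\C)$ on the circle of radius $r$, then $g'(r)$ is the mean of $2e^{-i\varphi}\db u$ on that circle. Thus \eqref{Eq:log} gives
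\begin{equation}\label{Eq:means}
\Big|\fint_{\Sigma_j}u-\fint_{A_j}u\Big|^2\leq\frac\ell{2\pi}\int_{A_j}|2\db u|^2.
\end{equation}

\smallskip
\emph{Step 3: compactness.} Let $u_\eps$ be a minimizer in \eqref{Eq:mu} for $\Omega_\eps$ with unit $L^2$ norm. Let $U_\eps$ and $G_\eps$ be the extensions by zero to $\disk$ of $u_\eps$ and $2\db u_\eps$. Then
\begin{equation}\label{Eq:energy_eps}
\int_\disk|G_\eps|^2+a\int_\Sigma|u_\eps|^2+a\int_{\partial\disk}|u_\eps|^2\longrightarrow\mu_0,
\end{equation}
so we may assume that $U_\eps\rightharpoonup U$ and $G_\eps\rightharpoonup G$ in $L^2(\disk)$, and that $u_\eps\rightharpoonup b$ in $L^2(\partial\disk)$. By the divergence theorem in $\Omega_\eps$,
\begin{equation}\label{Eq:Green}
\int_\disk\big(2U_\eps\db\phi+G_\eps\phi\big)=\int_{\partial\disk}\nu u_\eps\phi+\int_\Sigma\nu u_\eps\phi\qquad\text{for all }\phi\in H^1(\disk;\C).
\end{equation}

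Let $\psi_\eps\in H^2(\disk)\cap H^1_0(\disk)$ solve $\Delta\psi_\eps=\overline{U_\eps-U}$, and put $\phi_\eps:=2\partial_z\psi_\eps$. Then $2\db\phi_\eps=\overline{U_\eps-U}$ and $\phi_\eps\rightharpoonup0$ in $H^1(\disk)$. Hence $\phi_\eps\to0$ in $L^2(\disk)$ and in $L^2(\partial\disk)$, and $\int_\Sigma|\phi_\eps|^2\to0$ by \eqref{Eq:trace}. Using $\phi_\eps$ in \eqref{Eq:Green} we get $\int_\disk U_\eps\overline{(U_\eps-U)}\to0$. Therefore $\int_\disk|U|^2=1$ and $U_\eps\to U$ strongly in $L^2(\disk)$.

\smallskip
\emph{Step 4: passage to the limit.} Define the step functions
\[
p_\eps:=\sum_j\mathbf 1_{Q_j}\fint_{\Sigma_j}u_\eps,\qquad q_\eps:=\sum_j\mathbf 1_{Q_j}\fint_{\Sigma_j}\nu u_\eps.
\]
The functions $1$ and $\bar\nu$ are orthogonal on each circle $\Sigma_j$, so Bessel's inequality gives
\begin{equation}\label{Eq:Bessel}
\sigma_\eps\int_\disk\big(|p_\eps|^2+|q_\eps|^2\big)\leq\int_\Sigma|u_\eps|^2.
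\end{equation}
We may thus assume that $q_\eps\rightharpoonup q$ in $L^2(\disk)$, where $q=0$ outside $B$. For $\phi\in C^1(\overline\disk)$ we have $\int_\Sigma\nu u_\eps\phi=\sigma_\eps\int_\disk q_\eps\phi+O(\eps)$. Letting $\eps\to0$ in \eqref{Eq:Green}, we see that \eqref{Eq:weak} holds with
\[
H:=G-\sigma q.
\]

To find the limit of $p_\eps$, consider the operators $\Pi_\eps\psi:=\sum_j\mathbf 1_{Q_j}\fint_{A_j}\psi$. They are uniformly bounded on $L^2(\disk)$. Moreover $\Pi_\eps\psi\to\mathbf 1_B\psi$ in $L^2(\disk)$ for $\psi\in C(\overline\disk)$, and hence for every $\psi\in L^2(\disk)$. By Step~3, $\Pi_\eps U_\eps\to\mathbf 1_BU$. By \eqref{Eq:means},
\[
\int_\disk|p_\eps-\Pi_\eps U_\eps|^2\leq\frac{\eps^2\ell}{2\pi}\int_\disk|G_\eps|^2\longrightarrow0,
\]
so $p_\eps\to\mathbf 1_BU$ as well.

From \eqref{Eq:energy_eps}, \eqref{Eq:Bessel}, weak lower semicontinuity, and $a\sigma=k^2$, we now obtain
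\[
\mu_0\geq\int_B\big(|G|^2+a\sigma|q|^2\big)+\int_{\disk\setminus B}|H|^2+a\int_{\partial\disk}|b|^2+k^2\int_B|U|^2.
\]
The Cauchy-Schwarz inequality gives $|H|^2\leq(1+\sigma/a)(|G|^2+a\sigma|q|^2)$, so the first integral is at least $\gamma\int_B|H|^2$. By Lemma~\ref{Lem:limit}, $\mu_0\geq k^2\int_\disk|U|^2=k^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:limit}]
In polar coordinates, expand
\[
U=\sum_{n\in\Z}f_n(r)e^{in\varphi},\qquad H=\sum_{n\in\Z}h_n(r)e^{i(n+1)\varphi},\qquad b=\sum_{n\in\Z}b_ne^{in\varphi}.
\]
Testing \eqref{Eq:weak} with $\chi(r)e^{-i(n+1)\varphi}$, where $\chi\in C^1([0,1])$ vanishes near $0$, shows that $f_n\in H^1(s,1)$ for every $s\in(0,1)$, and that
\[
f_n'-\frac nrf_n=h_n,\qquad f_n(1)=b_n.
\]
Fix $n$ and drop it from $f_n$ and $h_n$. By Parseval's identity, it suffices to prove that
\begin{equation}\label{Eq:mode}
\gamma\int_0^{r_0}|h|^2\,r\,dr+T\geq0,\qquad\text{where }\ T:=\int_{r_0}^1\big(|h|^2-k^2|f|^2\big)\,r\,dr+a|f(1)|^2.
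\end{equation}

Write $f=vg$ in $[r_0,1]$. Since $r|h|^2=r|f'|^2+n^2|f|^2/r-n(|f|^2)'$, Lemma~\ref{Lem:profile}~$(iii)$ gives
\[
T=\int_{r_0}^1v^2\Big(r|g'|^2+\frac{n^2}r|g|^2\Big)dr-n\,v(1)^2|g(1)|^2+n|g(r_0)|^2.
\]
The expression in parentheses is nonnegative and is at least $n(|g|^2)'$. As $v\geq v(1)$, the integral is at least $n\,v(1)^2(|g(1)|^2-|g(r_0)|^2)$. Hence
\[
T\geq n\big(1-v(1)^2\big)|f(r_0)|^2,
\]
which proves \eqref{Eq:mode} for $n\geq0$.

For $n<0$ we have $(r^{|n|}f)'=r^{|n|}h$. Also $\liminf_{r\downarrow0}r^{|n|}|f(r)|=0$, because $\int_0^1|f|^2r\,dr$ is finite. Therefore $r_0^{|n|}f(r_0)=\int_0^{r_0}r^{|n|}h\,dr$, and the Cauchy-Schwarz inequality yields
\[
\int_0^{r_0}|h|^2\,r\,dr\geq2|n|\,|f(r_0)|^2.
\]
It remains to check that $1-v(1)^2\leq2\gamma$. This follows from Lemma~\ref{Lem:profile}~$(i)$ and $(ii)$, which give $(a^2+k^2)(1-v(1)^2)=a^2+I\leq2a^2$.
\end{proof}

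\section{Proof of Theorem~\ref{Thm:main} and Corollary~\ref{Cor:linear}}\label{Sec:main}

We return to the Dirac operator by means of \cite[Theorem~2.2]{DuranBounds}, in the following form.

\begin{lemma}[\cite{DuranBounds}]\label{Lem:transfer}
Let $\Omega$ be a bounded $C^2$ domain, let $\lambda>m$, and let $a$ and $k$ be as in \eqref{Eq:ak}. Then $\lambda_\Omega(\theta,m)-\lambda$ and $\mu_\Omega(a)-k^2$ are both negative, both zero, or both positive.
\end{lemma}

In particular, $\lambda\geq\lambda_\disk$ implies $k^2\geq\mu_\disk(a)=\mu^\Rob_\disk(a)$, with equality only for $\lambda=\lambda_\disk$. So Lemma~\ref{Lem:profile} applies, $r_0(\lambda)$ is well defined, and
\[
\Phi(\lambda)=\delta_*(a,k).
\]
We denote the corresponding profile by $v_\lambda$. For $\lambda=\lambda_\disk$ we have $v(r)=J_0(k_\disk r)$, with $k_\disk<j_{0,1}$ and $aJ_0(k_\disk)=k_\disk J_1(k_\disk)$. In that case Lemma~\ref{Lem:profile}~$(i)$ and \eqref{Eq:energy} give
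\begin{equation}\label{Eq:disk}
I=k_\disk^2(1-S),\qquad\int_0^1v^2\,r\,dr=\frac S2,\qquad\int_0^1(v')^2\,r\,dr=\frac{k_\disk^2S}2-\omega S(\lambda_\disk+m).
\end{equation}
The properties of $\Phi$ that we need are proved at the end of the section.

\begin{lemma}\label{Lem:Phi}
The function $\Phi$ is an increasing convex $C^1$ bijection from $[\lambda_\disk,+\infty)$ onto $[0,+\infty)$. Moreover, $\lambda_\disk>\omega$ and $\Phi'(\lambda_\disk)=1/c^*_{\theta,m}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
The first assertion is contained in Lemma~\ref{Lem:Phi}. The deficit vanishes only for disks, and $\LL_{\theta,m}(0)=\lambda_\disk$, so the case $\delta=0$ is clear.

Let $\delta>0$ and $\lambda:=\LL_{\theta,m}(\delta)$, and define $a$ and $k$ by \eqref{Eq:ak}, so that $\delta=\delta_*(a,k)$. If $\Omega$ is admissible and $\delta_\Omega=\delta$, then $\mu_\Omega(a)\leq\mu^\Rob_\Omega(a)<k^2$ by Theorem~\ref{Thm:Robin}. Lemma~\ref{Lem:transfer} gives $\lambda_\Omega<\lambda$. This proves \eqref{Eq:main} and its equality case.

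For the same $\Omega$, put $a_\Omega:=\vartheta(\lambda_\Omega+m)<a$. By \eqref{Eq:mu}, the function $s\mapsto\mu_\Omega(s)/s$ is nonincreasing. Since $\mu_\Omega(a_\Omega)=\lambda_\Omega^2-m^2$ by Lemma~\ref{Lem:transfer},
\[
\frac{\lambda_\Omega-m}\vartheta=\frac{\mu_\Omega(a_\Omega)}{a_\Omega}\geq\frac{\mu_\Omega(a)}a.
\]
By Theorem~\ref{Thm:dbar}, the supremum of the right-hand side over such domains is $k^2/a=(\lambda-m)/\vartheta$. This proves \eqref{Eq:sup}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:linear}]
By \eqref{Eq:sup}, inequality \eqref{Eq:linear} holds for all admissible domains if and only if $\LL_{\theta,m}(\delta)\leq\lambda_\disk+c\delta$ for all $\delta\geq0$. Since $\LL_{\theta,m}$ is concave, this is equivalent to $c\geq\LL_{\theta,m}'(0)=c^*_{\theta,m}$. For $\theta=m=0$ we have $J_0(\lambda_\disk)=J_1(\lambda_\disk)$, so $S=2J_0^2(\lambda_\disk)$ and $\omega=\frac12$. The numerical value comes from $\lambda_\disk\approx1.43470$ and $J_0(\lambda_\disk)\approx0.54795$.
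\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Phi}]
For $g\in H^1((0,1);\R)$, let
\[
\JJ_\lambda(g):=\int_0^1\Big((\lambda-m)g^2-\frac{(g')^2}{\lambda+m}\Big)r\,dr-\vartheta g(1)^2.
\]
By Lemma~\ref{Lem:profile}~$(iii)$ we have $\JJ_\lambda(g)\leq(\lambda-m)\int_0^{r_0}g^2r\,dr$, with equality for $g=v_\lambda$. Hence
\begin{equation}\label{Eq:max}
\vartheta\Phi(\lambda)=\max_{|g|\leq1}\JJ_\lambda(g)=\JJ_\lambda(v_\lambda).
\end{equation}
Taking $g=1$ shows that $\Phi(\lambda)\to+\infty$ as $\lambda\to+\infty$. For $\lambda_\disk\leq\lambda_1<\lambda_2$, \eqref{Eq:max} also gives
\begin{equation}\label{Eq:quotient}
\mathcal N(v_{\lambda_1})\leq\vartheta\,\frac{\Phi(\lambda_2)-\Phi(\lambda_1)}{\lambda_2-\lambda_1}\leq\mathcal N(v_{\lambda_2}),\qquad
\mathcal N(g):=\int_0^1\Big(g^2+\frac{(g')^2}{(\lambda_1+m)(\lambda_2+m)}\Big)r\,dr.
\end{equation}
Since $0<v_\lambda\leq1$ and $|v_\lambda'|\leq a$, the function $\Phi$ is strictly increasing and continuous. So it is a bijection onto $[0,+\infty)$, and $r_0(\lambda)$ is continuous.

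The function $v_\lambda'/v_\lambda$ is bounded by $a$ in absolute value. It vanishes for $r<r_0(\lambda)$. For $r>r_0(\lambda)$ it equals $w'/w$, where $w$ solves the Cauchy problem in the proof of Lemma~\ref{Lem:profile} and depends continuously on $\lambda$. As $v_\lambda(0)=1$, dominated convergence shows that $\lambda\mapsto v_\lambda$ is continuous with values in $H^1(0,1)$. By \eqref{Eq:quotient}, $\Phi$ is of class $C^1$ and
\begin{equation}\label{Eq:derivative}
\vartheta\Phi'(\lambda)=\int_0^1\Big(v_\lambda^2+\frac{(v_\lambda')^2}{(\lambda+m)^2}\Big)r\,dr>0.
\end{equation}
By \eqref{Eq:disk}, at $\lambda=\lambda_\disk$ this equals $S(\lambda_\disk-\omega)/(\lambda_\disk+m)$. Thus $\lambda_\disk>\omega$ and $\Phi'(\lambda_\disk)=1/c^*_{\theta,m}$.

We turn to convexity. Fix $\lambda_1\geq\lambda_\disk$ and put $y_1:=\lambda_1+m>2m$. Let $f(s):=v_{\lambda_1}(1-s)$ for $s\leq1$ and $f(s):=1$ for $s\geq1$, and set
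\[
D_j:=\int_0^1(f')^2s^j\,ds,\qquad M_j:=\int_0^1(1-f^2)s^j\,ds\qquad(j=0,1).
\]
With $k^2=y_1(y_1-2m)$, Lemma~\ref{Lem:profile}~$(i)$ says that $D_0+k^2M_0=2k^2(M_0-M_1)$, that is,
\begin{equation}\label{Eq:virial}
D_0=y_1(y_1-2m)(M_0-2M_1).
\end{equation}
In particular $M_0\geq2M_1$. For $y\geq y_1$, we test \eqref{Eq:max} at $\lambda=y-m$ with $g(r)=f\big(y(1-r)/y_1\big)$ and obtain
\[
\vartheta\Phi(y-m)\geq h(y):=(y-2m)\Big(\frac12-\frac{y_1M_0}y+\frac{y_1^2M_1}{y^2}\Big)-\frac{D_0}{y_1}+\frac{D_1}y-\vartheta f(0)^2,
\]
with equality at $y=y_1$. By \eqref{Eq:virial} and \eqref{Eq:derivative},
\[
h'(y_1)=\frac12-M_0+M_1+\frac{D_0-D_1}{y_1^2}=\vartheta\Phi'(\lambda_1).
\]
Moreover, for $y\geq y_1$,
\begin{align*}
\tfrac12y^3h''(y)&=D_1+2my_1M_0+y_1^2M_1-\frac{6my_1^2M_1}y\\
&\geq D_1+2my_1(M_0-2M_1)+y_1(y_1-2m)M_1\geq0.
\end{align*}
It follows that
\begin{equation}\label{Eq:tangent}
\Phi(\lambda)\geq\Phi(\lambda_1)+\Phi'(\lambda_1)(\lambda-\lambda_1)\qquad\text{whenever }\lambda\geq\lambda_1\geq\lambda_\disk.
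\end{equation}
If $\Phi$ were not convex, the difference between $\Phi$ and one of its chords would have a positive interior maximum at some $\lambda_1$. Then \eqref{Eq:tangent} would fail at the right endpoint of that chord.
\end{proof}

\section{Proof of Theorems~\ref{Thm:Polya} and~\ref{Thm:sc}}\label{Sec:sc}

Both theorems rest on two comparisons with an infinite strip, which we state first and prove last. The upper bound adapts an argument of P\'olya \cite{Polya} for the Dirichlet Laplacian.

\begin{lemma}\label{Lem:strip}
For $\lambda>m$ and $a,k$ as in \eqref{Eq:ak}, let $\Xi(\lambda):=k/(2\arctan(a/k))$. Then $\Xi'\geq1/\kappa$. Moreover, if $\Omega$ is admissible and simply connected and $\Xi(\lambda)\geq1+\delta_\Omega$, then $\lambda_\Omega<\lambda$.
\end{lemma}

The lower bound is a Dirac analogue of Hersch's inequality \cite{Hersch}. See \cite{Savo} for the Robin Laplacian, and \cite{BK} for a bound of this kind on rectangles when $\theta=0$.

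\begin{proposition}\label{Prop:Hersch}
If $\Omega$ is a bounded convex $C^2$ domain with inradius $\rho$, then
\[
\lambda_\Omega(\theta,m)\geq\sqrt{m^2+\frac{\kappa^2}{4\rho^2}}\geq\frac\kappa{2\rho}.
\]
\end{proposition}

We will apply it near stadiums. For $\rho\in(0,1)$, consider the convex hull of two disks of radius $\rho$, placed so that its area is $\pi$. Its inradius is $\rho$ and its perimeter is $\pi(1+\rho^2)/\rho$. Area, perimeter, and inradius are continuous under Hausdorff convergence of convex bodies. So there are admissible convex $C^\infty$ domains $\Omega_n$ with
\begin{equation}\label{Eq:stadium}
1+\delta_{\Omega_n}\longrightarrow\frac{1+\rho^2}{2\rho}\qquad\text{and}\qquad\liminf_{n\to\infty}\lambda_{\Omega_n}\geq\frac\kappa{2\rho}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Polya}]
By scaling we may assume that $|\Omega|=\pi$, and then $|\partial\Omega|/(2|\Omega|)=1+\delta_\Omega$. For $m=0$ we have $\Xi(\lambda)=\lambda/\kappa$, so Lemma~\ref{Lem:strip} gives $\lambda_\Omega<\kappa(1+\delta_\Omega)$. By \eqref{Eq:stadium}, any factor valid for all smooth convex domains is at least $\kappa/(1+\rho^2)$ for every $\rho\in(0,1)$, and hence at least $\kappa$. Since $\lambda_\disk(0,0)<\pi/2$, inequality \eqref{Eq:question} fails.
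\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sc}]
We start with $(i)$. From \eqref{Eq:stadium},
\begin{equation}\label{Eq:lower}
c^{\mathrm{sc}}_{\theta,m}\geq\frac{\kappa-2\rho\lambda_\disk}{(1-\rho)^2}\qquad\text{for all }\rho\in(0,1),
\end{equation}
and letting $\rho\downarrow0$ gives $c^{\mathrm{sc}}_{\theta,m}\geq\kappa$.

For the upper bound, let $\Omega$ be admissible and simply connected with $\delta:=\delta_\Omega>0$. Put $r_1:=\sqrt{\delta(\delta+2)}$ and $r_2:=1+\delta$. Payne and Weinberger \cite[Section~III]{PW} (see \cite[Proposition~2.4]{DMS} for a full proof) showed that
\[
\mu^\Rob_\Omega(a)\int_{r_1}^{r_2}g^2\,r\,dr\leq\int_{r_1}^{r_2}(g')^2\,r\,dr+ar_2\,g(r_2)^2\qquad\text{for all }a>0,\ g\in C^1([r_1,r_2]).
\]
Following \cite{PW,DMS}, take $g(r)=J_0\big(k_\disk\sqrt{r^2-r_1^2}\big)$. The substitution $t^2=r^2-r_1^2$ and \eqref{Eq:disk} give
\[
\mu^\Rob_\Omega(a)\leq k_\disk^2+F\delta(\delta+2)+2\omega\Big(\frac a\vartheta(1+\delta)-(\lambda_\disk+m)\Big).
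\]
Given $c>0$, let $a$ and $k$ correspond to $\lambda:=\lambda_\disk+c\delta$ through \eqref{Eq:ak}. Then
\begin{equation}\label{Eq:quadratic}
\frac{\mu_\Omega(a)-k^2}\delta\leq2\big(F+\omega(\lambda_\disk+m)-(\lambda_\disk-\omega)c\big)+\big(F+2\omega c-c^2\big)\delta.
\end{equation}
For $c=\max\{K_1,K_2\}$ both terms on the right are nonpositive, and Lemma~\ref{Lem:transfer} gives \eqref{Eq:linear}.

Let us compare this constant with $c^{\mathrm{DMS}}_{\theta,m}$. Write $j:=j_{0,1}$. The function $J_0^2+J_1^2$ has derivative $-2J_1^2(x)/x$, so $S>J_1^2(j)$. Therefore
\begin{equation}\label{Eq:bounds}
F<c_0^2\,\frac{k_\disk^2}{j^2}<c_0^2,\qquad \omega(\lambda_\disk+m)=k_\disk\frac{J_0(k_\disk)J_1(k_\disk)}S\leq\frac{k_\disk}2<\frac j2,\qquad \omega\leq\frac12,
\end{equation}
where the last bound uses $k_\disk\leq\lambda_\disk+m$. This shows that $K_1<(c_0^2+j/2)/(\lambda_\disk-\omega)$. Next, the product formula for $J_0$ gives $J_0(k_\disk)\leq1-k_\disk^2/j^2$. Since $2/J_1(j)<3.86<c_0$, we get
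\[
2\omega\leq\frac{2J_0(k_\disk)J_1(k_\disk)}S\leq\frac{2J_0(k_\disk)}{\sqrt S}<c_0\Big(1-\frac{k_\disk^2}{j^2}\Big).
\]
Hence $F+2\omega c_0<c_0^2$, which means that $K_2<c_0$. This completes the proof of $(i)$.

To prove $(ii)$, assume that $m\kappa\geq24$. We have to verify \eqref{Eq:linear} with $c=\kappa$. If $0<\delta\leq\frac12$, we use \eqref{Eq:bounds} together with $c_0^2<15.7$, $\kappa<\pi$, and $\lambda_\disk>m$. The right-hand side of \eqref{Eq:quadratic} is then at most
\[
\tfrac52F+2\omega(\lambda_\disk+m)+3\omega\kappa-2m\kappa<39.25+2.41+4.72-48<0,
\]
and Lemma~\ref{Lem:transfer} applies. If $\delta\geq\frac12$, note that at $\lambda=m+\kappa/2$ we have $k^2\geq m\kappa\geq24$, so that $\Xi(m+\kappa/2)\geq\sqrt{24}/\pi>\frac32$. Since $\Xi'\geq1/\kappa$, we obtain $\Xi(m+\kappa\delta)\geq1+\delta$. By Lemma~\ref{Lem:strip}, $\lambda_\Omega<m+\kappa\delta<\lambda_\disk+\kappa\delta$.

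Finally, we prove $(iii)$. Theorem~\ref{Thm:Polya} applied to the disk gives $\lambda_\disk(\theta,0)<\kappa$, so the right-hand side of \eqref{Eq:lower} exceeds $\kappa$ for small $\rho$. For $\theta=m=0$, the choice $\rho=\frac1{10}$ gives $c^{\mathrm{sc}}_{0,0}>1.584$. On the other hand $\omega=\frac12$ and $F\approx1.3694$, so $K_1\approx2.2326$ and $K_2\approx1.7726$. Multiplying by $\sqrt\pi$ gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:strip}]
Let $\alpha:=\arctan(a/k)$ and $\beta:=k/(\lambda+m)$. Then $\beta\tan\alpha=\vartheta$, and
\[
\frac{dk}{d\lambda}=\frac\lambda k=\frac{1+\beta^2}{2\beta},\qquad\frac mk=\frac{1-\beta^2}{2\beta},\qquad\frac{d\alpha}{d\lambda}=-\frac m{k^2}\sin\alpha\cos\alpha.
\]
Using the Cauchy-Schwarz inequality, we deduce that
\begin{align*}
\Xi'(\lambda)=\frac{\lambda\alpha+m\sin\alpha\cos\alpha}{2k\alpha^2}
&=\frac1{2\beta\alpha^2}\int_0^\alpha\big(\cos^2t+\beta^2\sin^2t\big)\,dt\\
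&\geq\Big(\int_0^\alpha\frac{2\beta\,dt}{\cos^2t+\beta^2\sin^2t}\Big)^{-1}=\frac1{2\arctan(\beta\tan\alpha)}=\frac1\kappa.
\end{align*}

For the second claim we use Proposition~\ref{Prop:parallels}, where now $X=1+\delta_\Omega$. Take $f(s):=\cos(\alpha-ks)$ for $s\leq\alpha/k$ and $f(s):=1$ otherwise. Then
\[
\int_0^\infty e(s)\,ds=k(\alpha-\sin\alpha\cos\alpha)\qquad\text{and}\qquad af(0)^2=k\sin\alpha\cos\alpha.
\]
The left-hand side of \eqref{Eq:criterion} is therefore strictly smaller than $Xk\alpha-k^2/2=k\alpha(X-\Xi(\lambda))\leq0$. So $\mu_\Omega(a)\leq\mu^\Rob_\Omega(a)<k^2$, and Lemma~\ref{Lem:transfer} gives $\lambda_\Omega<\lambda$.
\end{proof}

In the last proof we split a function into its harmonic part and a part vanishing on the boundary, in the spirit of the lower bounds of \cite{Sperb,DuranBounds}. Each part is then estimated with a weight taken from the strip.

\begin{proof}[Proof of Proposition~\ref{Prop:Hersch}]
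Let $k:=\kappa/(2\rho)$, $\lambda:=\sqrt{m^2+k^2}$, and $a:=\vartheta(\lambda+m)$. By Lemma~\ref{Lem:transfer}, we must show that $\mu_\Omega(a)\geq k^2$. As $k\rho<\pi/2$, the function
\[
\psi(s):=\frac{\cos(k(\rho-s))}{\cos(k\rho)}-1,\qquad s\in[0,\rho],
\]
is strictly increasing. It satisfies $\psi(0)=0$, $\psi'(0)=k\vartheta\leq a$, and $-\psi''=k^2(1+\psi)$.

Let $\dd:=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Psi:=\psi(\dd)$. The function $\dd$ is concave in $\Omega$, and it is $C^2$ near $\partial\Omega$ with $\partial_\nu\dd=-1$. Hence $\int_\Omega\nabla\dd\cdot\nabla\zeta+\int_{\partial\Omega}\zeta\geq0$ for every nonnegative $\zeta\in W^{1,1}(\Omega)$. Choosing $\zeta=\psi'(\dd)\phi$, we get
\begin{equation}\label{Eq:super}
\int_\Omega\nabla\Psi\cdot\nabla\phi+a\int_{\partial\Omega}\phi\geq k^2\int_\Omega(1+\Psi)\phi\qquad\text{for all nonnegative }\phi\in W^{1,1}(\Omega).
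\end{equation}

Given $u\in H^1(\Omega;\C)$, write $u=h+w$ with $h$ harmonic and $w\in H^1_0(\Omega;\C)$. An integration by parts shows that $\db h$ and $\db w$ are orthogonal in $L^2(\Omega)$. Thus
\[
4\int_\Omega|\db u|^2\geq4\int_\Omega|\db w|^2=\int_\Omega|\nabla w|^2.
\]
Testing $\Delta h=0$ with $\Psi\bar h\in H^1_0(\Omega)$ gives $\int_\Omega\nabla\Psi\cdot\nabla|h|^2=-2\int_\Omega\Psi|\nabla h|^2\leq0$. So \eqref{Eq:super} with $\phi=|h|^2$ yields
\[
a\int_{\partial\Omega}|u|^2\geq k^2\int_\Omega(1+\Psi)|h|^2.
\]
If $w\in C_c^\infty(\Omega)$, then \eqref{Eq:super} with $\phi=|w|^2/\Psi$ and the pointwise bound $\nabla\Psi\cdot\nabla(|w|^2/\Psi)\leq|\nabla w|^2$ yield
\[
\int_\Omega|\nabla w|^2\geq k^2\int_\Omega\Big(1+\frac1\Psi\Big)|w|^2.
\]
By Fatou's lemma this extends to all $w\in H^1_0(\Omega;\C)$. Since $|h+w|^2\leq(1+\Psi)|h|^2+(1+1/\Psi)|w|^2$, the last three displays give
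\[
4\int_\Omega|\db u|^2+a\int_{\partial\Omega}|u|^2\geq k^2\int_\Omega|u|^2.
\]
By \eqref{Eq:mu}, $\mu_\Omega(a)\geq k^2$.
\end{proof}

\end{document}
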